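\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem*{intro-reg}{Theorem \ref{reg}}
\newtheorem*{intro-compare}{Theorem \ref{compare}}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\bight}{bight}
\DeclareMathOperator{\smc}{sc}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title[Symbolic powers of complementary edge ideals]{A short proof of the regularity formula for symbolic powers of complementary edge ideals}
\author{Claude}
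\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I_c(G)$ be the complementary edge ideal of a graph $G$ on $n$ vertices. The regularity of $I_c(G)^{(k)}$ was determined for all $k\geq1$ by Ficarra, Moradi and Muta, and independently by Hien and Kumar. Both proofs go through local cohomology. We give a short direct proof whose only input is the description of multigraded Betti numbers by upper Koszul complexes. A single counting argument shows that $\beta_{1,(n-2)k+2}$ is the only Betti number which can be nonzero beyond row $(n-2)k$. We also shorten the proof of the theorem of Ficarra, Moradi and Muta that compares the local cohomology of two symbolic powers of an arbitrary squarefree monomial ideal.
\end{abstract}

\maketitle

\section{Introduction}

The symbolic powers of a squarefree monomial ideal are described by linear inequalities on exponent vectors. Membership in them is therefore easy to test, but their regularity and depth are usually hard to compute. The squarefree monomial ideals of $S=K[x_1,\ldots,x_n]$ generated in degree $n-2$ form a class for which the regularity is known exactly. They are indexed by graphs: if $G$ is a finite simple graph on $[n]=\{1,\ldots,n\}$ with at least one edge, its \emph{complementary edge ideal} is
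\[
I_c(G)=\Bigl(\,\prod_{v\notin e}x_v\;:\;e\in E(G)\Bigr).
\]
These ideals were introduced by Hibi, Qureshi and Saeedi Madani \cite{HQS} and by Ficarra and Moradi \cite{FM}. The latter paper computes the regularity of the ordinary powers and asks whether the symbolic powers have the same regularity.

The question was settled by Ficarra, Moradi and Muta \cite[Theorem 3.2]{FMM} and, independently, by Hien and Kumar \cite[Section 3]{HK}. The main purpose of this paper is to give a simpler proof of their formula. Call a connected component of $G$ \emph{nontrivial} if it contains an edge. Write $c(G)$ for the number of nontrivial components and $\smc(G)$ for the least number of vertices in one of them.

\begin{intro-reg}
Let $G$ be a graph on $[n]$ with at least one edge, and let $k\geq1$. Then
\[
\reg I_c(G)^{(k)}=
\begin{cases}
(n-2)k, & \text{if } c(G)=1,\\
\max\{(n-2)k,\ (n-\smc(G))k+\smc(G)-1\}, & \text{if } c(G)>1.
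\end{cases}
\]
Moreover, if $\beta_{i,j}(I_c(G)^{(k)})\neq0$ and $j-i>(n-2)k$, then $(i,j)=(1,(n-2)k+2)$.
\end{intro-reg}

The proof in \cite{FMM} starts from Takayama's formula \cite{T} and the known description of the degree complexes of symbolic powers. It uses Alexander duality and Hochster's formula to pass to the Betti numbers of an auxiliary hypergraph, and bounds these by the Taylor resolution. The proof in \cite{HK} analyzes the vertices of the symbolic polyhedron and applies the general bounds of Hien and Trung \cite{HT}. It then finds the exact value by means of Terai's formula, Takayama's formula and monomial localization.

The proof given here needs none of these reductions. It works with the Koszul homology of $I_c(G)^{(k)}$ itself, in a multidegree written as $(k,\ldots,k)-\bd$. A nonzero $i$-th Betti number beyond row $(n-2)k$ has $|\bd|+i<2k$. Since a cone has no homology, every non-isolated vertex of $G$ must then lie in an independent set of size at most two on which $\bd$ has weight at least $k-1$, or $k$ if $i=0$. Two of these sets are disjoint, and comparing their weight with $|\bd|$ gives $i=1$. What remains is to decide when a simplicial complex is disconnected.

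Several ingredients have counterparts in the earlier proofs. Hien and Kumar use the substitution $d_i=1-v_i$ at a vertex $v$ of the symbolic polyhedron, and observe that no triangle inequality is tight when $\sum d_i<2$ \cite[Proposition 3.1]{HK}. A covering of the vertices by small sets is extracted in \cite{FMM} from the Taylor resolution. Both papers trace the value $(n-2)k+1$ to a disconnected complex, and the multidegree in our lower bound is theirs shifted by $(1,\ldots,1)$. The vanishing of the Betti numbers in degrees above $(n-2)k+2$ is deduced from \cite{HT} in the proof of \cite[Theorem 3.6]{FMM}. The simplification here is the count of two disjoint sets, which treats all homological degrees at once and makes local cohomology unnecessary.

We also revisit the principal result of \cite{FMM} on depth, \cite[Theorem 4.8]{FMM}, which extends a theorem of Nguyen and Trung \cite[Theorem 2.7]{NT}. Let $K^i_M$ denote the graded $K$-dual of the local cohomology module $H^i_\mm(M)$, and let $\bight I$ be the largest height of a minimal prime of $I$.

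\begin{intro-compare}
Let $I$ be a nonzero proper squarefree monomial ideal, let $p=\bight I$, and let $t,k\geq1$ satisfy $k\geq(p-1)t-(p-2)$. Then
\[
\dim K^i_{S/I^{(t)}}\leq\dim K^i_{S/I^{(k)}}\qquad\text{for all } i\geq0.
\]
\end{intro-compare}

Here we keep the idea of \cite{FMM}, which is to rescale and round multidegrees, but use a different rounding. This removes the case distinction, the passage to links and the Hilbert series formula needed there. The other results of \cite{FMM} are not treated in this paper.

Section \ref{sec2} fixes notation and recalls the standard facts that we use. Sections \ref{sec3} and \ref{sec4} prove the two theorems and are independent of each other.

\section{Preliminaries}\label{sec2}

The field $K$ is arbitrary, and $\mm=(x_1,\ldots,x_n)$. For $\ba\in\mathbb Z^n$ and $C\subseteq[n]$ we put
\[
\ba(C)=\sum_{v\in C}a_v,\qquad |\ba|=\ba([n]),\qquad \bx_C=\prod_{v\in C}x_v,\qquad P_C=(x_v:v\in C).
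\]
The indicator vector of $C$ is $\one_C$, and $\one=\one_{[n]}$. A Laurent monomial $\bx^\ba$ with a negative exponent belongs to no ideal of $S$.

\subsection{Betti numbers and regularity}
For a nonzero monomial ideal $J$ we have $\reg J=\max\{j-i:\beta_{i,j}(J)\neq0\}$, where $\beta_{i,j}(J)=\sum_{|\bb|=j}\beta_{i,\bb}(J)$. The part of degree $\bb$ of the Koszul complex of $x_1,\ldots,x_n$ on $J$ is, up to a shift, the reduced chain complex of a simplicial complex, called the \emph{upper Koszul complex}. This gives the following standard formula.

\begin{thm}[{\cite[Theorem 1.34]{MS}}]\label{koszul}
For a monomial ideal $J$, a vector $\bb\in\mathbb N^n$ and $i\geq0$,
\[
\beta_{i,\bb}(J)=\dim_K\widetilde H_{i-1}\bigl(\{F\subseteq[n]:\bx^{\bb-\one_F}\in J\};K\bigr).
\]
\end{thm}

The only topological fact that we need is that cones are acyclic, in the following form.

\begin{lemma}\label{cone}
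Let $\Gamma$ be a simplicial complex of subsets of $[n]$ with $\widetilde H_{i-1}(\Gamma;K)\neq0$. Then for every $v\in[n]$ there is $F\in\Gamma$ with $|F|=i$ and $F\cup\{v\}\notin\Gamma$.
\end{lemma}

\begin{proof}
Otherwise every $(i-1)$-cycle of $\Gamma$ lies in the cone $\{F:F\cup\{v\}\in\Gamma\}\subseteq\Gamma$, and so is a boundary.
\end{proof}

\subsection{Symbolic powers and complementary edge ideals}
For a squarefree monomial ideal $I$, the symbolic power $I^{(k)}$ is the intersection of the ideals $P_C^k$, where $P_C$ runs over the minimal primes of $I$. Including further primes $P_C\supseteq I$ does not change this intersection. For $\bb\in\mathbb N^n$ we have $\bx^\bb\in P_C^k$ if and only if $\bb(C)\geq k$.

The prime $P_C$ contains $\bx_{[n]\setminus e}$ exactly when $C\nsubseteq e$. So it contains $I_c(G)$ exactly when $C$ lies in no edge of $G$. If $G$ has no isolated vertices, this means that $C$ is a pair of nonadjacent vertices (a \emph{nonedge}) or that $|C|\geq3$. For such a graph and $\bb\in\mathbb N^n$ we obtain
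\begin{equation}\label{member}
\bx^\bb\in I_c(G)^{(k)}\iff \bb(C)\geq k\ \text{ for all nonedges $C$ and all $C$ with $|C|=3$}.
\end{equation}
This is a form of the primary decomposition in \cite[Theorem 2.1]{FM} and \cite[Theorem 1.1]{HQS}.

\subsection{Local cohomology and Serre depth}
This subsection is needed only in Section \ref{sec4}. Let $M$ be a finitely generated $\mathbb Z^n$-graded $S$-module. The modules $H^i_\mm(M)$ are the cohomology of the \v Cech complex, whose $i$-th term is $\bigoplus_{|F|=i}M_{\bx_F}$, and their graded duals $K^i_M$ are finitely generated; see \cite[Sections 3.5 and 3.6]{BH}. With the convention $\dim 0=-\infty$,
\[
\depth M=\min\{i:K^i_M\neq0\},\qquad
S_r\text{-}\depth M=\min\{i:\dim K^i_M\geq i-r+1\},
\]
the second formula being the definition of the \emph{Serre depth} for $(S_r)$.

\section{Regularity of symbolic powers of $I_c(G)$}\label{sec3}

In this section we prove the regularity formula. Until Theorem \ref{reg}, we assume that $n\geq3$ and that $G$ has no isolated vertices. Fix $k\geq1$ and put $J=I_c(G)^{(k)}$. Let $\cB$ be the family consisting of all one-element subsets of $[n]$ and all nonedges of $G$. For $\bd\in\mathbb Z^n$ set
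\[
\Gamma_\bd=\{F\subseteq[n]:\bx^{k\one-\bd-\one_F}\in J\},
\]
so that $\beta_{i,k\one-\bd}(J)=\dim_K\widetilde H_{i-1}(\Gamma_\bd;K)$ by Theorem \ref{koszul}.

\begin{lemma}\label{faces}
The following statements hold.
\begin{enumerate}
\item[\textup{(a)}] If $\Gamma_\bd$ has nonzero reduced homology, then $\bd\in\mathbb N^n$.
\item[\textup{(b)}] If $\bd\in\mathbb N^n$ and $|\bd|+|F|\leq2k$, then
\[
F\in\Gamma_\bd\iff \bd(B)+|B\cap F|\leq k\ \text{ for all } B\in\cB.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{member}, a monomial of $J$ stays in $J$ when an exponent larger than $k$ is lowered by one. So if $d_v<0$, then $F\in\Gamma_\bd$ implies $F\cup\{v\}\in\Gamma_\bd$, and Lemma \ref{cone} shows that $\Gamma_\bd$ is acyclic.

(b) Put $\bb=k\one-\bd-\one_F$. The stated inequalities say that $\bb\in\mathbb N^n$ and that $\bb(C)\geq k$ for each nonedge $C$. The other conditions in \eqref{member} are automatic, since $|C|=3$ gives $\bb(C)\geq3k-|\bd|-|F|\geq k$.
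\end{proof}

The next proposition contains the whole upper bound.

\begin{prop}\label{upper}
Suppose that $\beta_{i,j}(J)\neq0$ and $j-i>(n-2)k$. Then
\begin{enumerate}
\item[\textup{(a)}] $i=1$ and $j=(n-2)k+2$;
\item[\textup{(b)}] $G$ is disconnected, and $k=1$ or $\smc(G)=2$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\bd$ with $|\bd|=nk-j$ such that $\Gamma=\Gamma_\bd$ has $\widetilde H_{i-1}(\Gamma;K)\neq0$. Then $\bd\in\mathbb N^n$ and $|\bd|+i<2k$. Hence Lemma \ref{faces}(b) applies to every $F$ with $|F|\leq i+1$.

\smallskip

(a) For $v\in[n]$, take $F$ as in Lemma \ref{cone}. Since $F\in\Gamma$ and $F\cup\{v\}\notin\Gamma$, some $B_v\in\cB$ contains $v$ and satisfies $\bd(B_v)+|B_v\cap F|=k$. As $v\notin F$, $|B_v|\leq2$ and $|F|=i$, we get
\[
\bd(B_v)\geq k-\min\{i,1\}.
\]

Two of the sets $B_v$ are disjoint. Indeed, let $\{u,v\}$ be an edge of $G$. No member of $\cB$ is an edge, so if $B_u$ and $B_v$ meet, then $B_u=\{u,w\}$ and $B_v=\{v,w\}$ for a third vertex $w$. Let $z$ be a neighbor of $w$. Then $z\notin\{u,v\}$ and $w\notin B_z$. The set $B_z$ has at most one element besides $z$, so it is disjoint from $B_u$ or from $B_v$.

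Adding the weights of two disjoint sets gives
\[
2k-2\min\{i,1\}\leq|\bd|\leq2k-1-i.
\]
This is impossible for $i=0$ and for $i\geq2$. Thus $i=1$ and $|\bd|=2k-2$, that is, $j=(n-2)k+2$.

\smallskip

(b) Since $i=1$, the complex $\Gamma$ is disconnected. Split its vertex set into nonempty parts $X$ and $Y$ such that $\{x,y\}\notin\Gamma$ for all $x\in X$ and $y\in Y$. A member of $\cB$ whose inequality fails for $\{x,y\}$, but holds for $\{x\}$ and for $\{y\}$, must be $\{x,y\}$ itself. Therefore
\begin{equation}\label{cross}
\{x,y\}\notin E(G)\quad\text{and}\quad d_x+d_y=k-1\qquad\text{for all } x\in X,\ y\in Y.
\end{equation}

Suppose that some $z\in[n]$ is not a vertex of $\Gamma$. As $\emptyset\in\Gamma$, there is $B\in\cB$ with $z\in B$ and $\bd(B)=k$. No element of $B$ is a vertex of $\Gamma$, so $B$ is disjoint from the pairs in \eqref{cross}. This gives $|\bd|\geq k+(k-1)$, a contradiction.

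Hence $X\cup Y=[n]$, and by \eqref{cross} both $X$ and $Y$ are unions of components of $G$. In particular $G$ is disconnected. If $\smc(G)\geq3$, then \eqref{cross} provides three disjoint pairs, so $3(k-1)\leq|\bd|=2(k-1)$ and $k=1$.
\end{proof}

To finish, it is enough to exhibit one generator and one syzygy.

\begin{thm}\label{reg}
Let $G$ be a graph on $[n]$ with at least one edge, and let $k\geq1$. Then
\[
\reg I_c(G)^{(k)}=
\begin{cases}
(n-2)k, & \text{if } c(G)=1,\\
\max\{(n-2)k,\ (n-\smc(G))k+\smc(G)-1\}, & \text{if } c(G)>1.
\end{cases}
\]
Moreover, if $\beta_{i,j}(I_c(G)^{(k)})\neq0$ and $j-i>(n-2)k$, then $(i,j)=(1,(n-2)k+2)$.
\end{thm}

\begin{proof}
Put $s=\smc(G)$. Since $(n-s)k+s-1=(n-2)k+1-(s-2)(k-1)$, the formula says that the regularity is $(n-2)k+1$ if
\begin{equation}\label{exc}
c(G)>1,\quad\text{and}\quad k=1\ \text{ or }\ s=2,
\end{equation}
and is $(n-2)k$ otherwise.

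If $G$ has only one edge, then $I_c(G)^{(k)}$ is principal of degree $(n-2)k$, and we are done. Otherwise, let $A$ be the set of isolated vertices. Then $I_c(G)=\bx_AI_c(G-A)S$, and the two factors involve disjoint variables, so $I_c(G)^{(k)}=\bx_A^kI_c(G-A)^{(k)}S$. Deleting $A$ thus lowers both $(n-2)k$ and the degrees of all Betti numbers by $k|A|$. So we may assume that $G$ has no isolated vertices and $n\geq3$. Proposition \ref{upper} then gives the upper bound and the last assertion.

For an edge $e$, the monomial $\bx_{[n]\setminus e}^k$ lies in $J$. It is a minimal generator, because dividing it by $x_w$ with $w\notin e$ violates \eqref{member} for $C=e\cup\{w\}$. Hence $\reg J\geq(n-2)k$.

Finally, assume \eqref{exc}. Let $X$ be the vertex set of a smallest component of $G$, and let $\bd=(k-1)\one_X$. Either $k=1$ or $X$ is an edge. In both cases $|\bd|=2k-2$ and $\bd(B)\leq k-1$ for all $B\in\cB$. By Lemma \ref{faces}(b), every element of $[n]$ is a vertex of $\Gamma_\bd$. If $x\in X$ and $y\notin X$, then $\{x,y\}$ is a nonedge of $G$ with $d_x+d_y+2>k$, so $\{x,y\}\notin\Gamma_\bd$. Thus $\Gamma_\bd$ is disconnected. It follows that $\beta_{1,(n-2)k+2}(J)\neq0$, and so $\reg J\geq(n-2)k+1$.
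\end{proof}

\section{Depth of symbolic powers of squarefree monomial ideals}\label{sec4}

In this section $I$ is a nonzero proper squarefree monomial ideal, $p=\bight I$, and $t,k\geq1$ satisfy $k\geq(p-1)t-(p-2)$, or equivalently $k>(p-1)(t-1)$. Define
\[
\lambda=\frac{k+p-1}{t},\qquad
\varphi(\ba)=\bigl(\lfloor\lambda a_1\rfloor,\ldots,\lfloor\lambda a_n\rfloor\bigr)\quad\text{for }\ba\in\mathbb Z^n.
\]
The hypothesis on $k$ is exactly the inequality $\lambda(t-1)<k$. The map $\varphi$ replaces the rounding $a\mapsto\lfloor ka/t+(p-1)/p\rfloor$ of \cite{FMM}. The degreewise reading of the \v Cech complex used below is the one behind Takayama's formula \cite{T}.

\begin{lemma}\label{round}
For all $i\geq0$ and $\ba\in\mathbb Z^n$ we have $H^i_\mm(S/I^{(t)})_\ba\cong H^i_\mm(S/I^{(k)})_{\varphi(\ba)}$.
\end{lemma}

\begin{proof}
Put $\bb=\varphi(\ba)$. Then $b_v\geq0$ if and only if $a_v\geq0$. Let $P_C$ be a minimal prime of $I$, so that $1\leq|C|\leq p$. If $\ba(C)\leq t-1$, then $\bb(C)\leq\lambda(t-1)<k$. If $\ba(C)\geq t$, then $\bb(C)>\lambda t-p=k-1$. Thus $\ba(C)<t$ if and only if $\bb(C)<k$.

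For $F\subseteq[n]$, the component of degree $\ba$ of $(S/I^{(t)})_{\bx_F}$ is nonzero exactly when $a_v\geq0$ for all $v\notin F$ and $\ba(C)<t$ for some minimal prime $P_C$ of $I$ with $C\cap F=\emptyset$. In that case it has the basis $\bx^\ba$. The same description holds for $\bb$ and $k$, and by the first paragraph it selects the same sets $F$. Hence $\bx^\ba\mapsto\bx^\bb$ is an isomorphism between the corresponding graded components of the two \v Cech complexes.
\end{proof}

\begin{thm}\label{compare}
Let $I$ be a nonzero proper squarefree monomial ideal, let $p=\bight I$, and let $t,k\geq1$ satisfy $k\geq(p-1)t-(p-2)$. Then
\[
\dim K^i_{S/I^{(t)}}\leq\dim K^i_{S/I^{(k)}}\qquad\text{for all } i\geq0.
\]
\end{thm}

\begin{proof}
For a finitely generated $\mathbb Z^n$-graded module $M$, let $h_M(N)$ be the sum of $\dim_KM_\ba$ over all $\ba\in[-N,N]^n$. If $M\neq0$, it has a finite filtration whose factors are shifts of rings $S/P_C$. So for large $N$, the number $h_M(N)$ lies between two positive constant multiples of $N^{\dim M}$.

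Let $M=K^i_{S/I^{(t)}}$, $M'=K^i_{S/I^{(k)}}$ and $q=k+p-1$. Since $1/t\leq\lambda\leq q$, the map $\varphi$ sends $[-N,N]^n$ into $[-qN,qN]^n$, and its fibers have at most $t^n$ elements. Lemma \ref{round} now gives $h_M(N)\leq t^nh_{M'}(qN)$ for all $N$. Therefore $\dim M\leq\dim M'$.
\end{proof}

The formulas for depth and Serre depth in Section \ref{sec2} turn this into \cite[Corollary 4.9]{FMM}.

\begin{cor}
Under the hypotheses of Theorem \ref{compare}, for every $r\geq2$ we have
\[
S_r\text{-}\depth S/I^{(t)}\geq S_r\text{-}\depth S/I^{(k)}
\qquad\text{and}\qquad
\depth S/I^{(t)}\geq\depth S/I^{(k)}.
\]
\end{cor}

\end{document}
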